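\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\OcE}{{\mathcal O_{\mathcal E}}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\gs}{{\mathfrak S}}
\newcommand{\gN}{\mathfrak N}
\newcommand{\DD}{\mathbb D}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

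\begin{document}

\title{On the reduction of CM $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the special fibre of a $p$-divisible group with complex multiplication by an arbitrary order in an \'etale $\Q_p$-algebra, provided that $p$ exceeds twice the ramification index. In particular, we determine which subgroups of the special fibre lift to characteristic zero, a problem which Jing solved for an example of height four. We also answer the strong CM lifting question of Chai, Conrad and Oort for a CM field $L$ at every prime $p\ge 5$ that is unramified in the real subfield of $L$ and has at most one non-split place above it.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $k$ be an algebraic closure of $\mathbb F_p$, and put $W:=W(k)$ and $K_0:=W[1/p]$. By Honda--Tate theory, every abelian variety over $k$ is isogenous to the reduction of one with complex multiplication. Oort \cite{Oort} showed that the isogeny cannot be omitted. In fact, by Kisin, Lam, Shankar and Srinivasan \cite{KLSS}, only finitely many supersingular abelian varieties of a given dimension have a CM lifting.

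Chai, Conrad and Oort \cite{CCO} asked whether the obstruction disappears when a maximal order acts. Let $L$ be a CM field of degree $2g$ with maximal totally real subfield $L_0$, and let $A$ be a $g$-dimensional abelian variety over $k$ with an embedding $L\to\End^0(A)$. An \emph{$L$-linear CM lifting} of $A$ is an abelian scheme over the ring of integers of a finite extension of $K_0$, with an action of $L$ up to isogeny, whose special fibre is $L$-linearly isomorphic to $A$. We say that \emph{strong CM lifting holds for $(L,p)$} if every such $A$ with $\cO_L\subset\End(A)$ has an $L$-linear CM lifting. It is essential that only an order of $L$ is required to act on the lifting.

Jing \cite{Jing1} gave the first counterexamples. He also proved that strong CM lifting holds if each place $v\mid p$ of $L_0$ is either inert in $L$, or split in $L$ with ramification index less than $p-1$. His approach leads to the following local problem: \emph{given a CM $p$-divisible group $X$ in mixed characteristic, which finite subgroups of its special fibre lift to finite flat subgroups of $X$ after a finite base change?} He calls these subgroups \emph{potentially liftable}. In \cite{Jing2} he lists them for a first nontrivial example, of height $4$ and dimension $2$, and obtains further counterexamples. We know of no general description in the literature; the finiteness theorem of \cite{KLSS} does not identify the special fibres that occur.

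In this paper we solve the local problem, in every height and for every CM type, when $p$ is large compared with the ramification. Some notation is needed for the statement.

Let $F$ be a finite \'etale $\Q_p$-algebra of degree $h$, and let $e$ be the least common multiple of the ramification indices of its factors. We assume throughout that $p\nmid e$. Put $K:=K_0(\pi)$ with $\pi^e=p$, and
$$U:=\cO_F\otimes_{\Z_p}W,\qquad V:=U[1/p],\qquad V_K:=V\otimes_{K_0}K=\prod_{\sigma:F\to K}K .$$
The Frobenius $\varphi$ of $W$ acts $F$-linearly on $V$. A \emph{type} is a subset $\Phi\subset\Hom(F,K)$. It defines an ideal $V_\Phi:=\prod_{\sigma\in\Phi}K$ of $V_K$ and an element $\beta:=\det_V(-\pi\mid V_\Phi)$ of $V^\times$. For a $W$-lattice $N\subset V$, let $\Fil N$ be the preimage in $N$ of the image of $V_\Phi\cap(N\otimes_W\cO_K)$ in $N/pN$, and set
$$\Psi(N):=p^{-1}\beta\cdot\Fil(\varphi N).$$

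Let $X$ be the $p$-divisible group of type $\Phi$ with complex multiplication by $\cO_F$. We identify its Tate module with $\cO_F$ and the Dieudonn\'e module of its special fibre with $U$ (see \S\ref{ss-cm}). Each $\Z_p$-lattice $T\subset F$ gives a group $X_T$ isogenous to $X$, and hence a Dieudonn\'e lattice $D_T\subset V$ for the special fibre of $X_T$. Every $p$-divisible group of type $\Phi$ with complex multiplication by an order of $F$ is of the form $X_T$. Finally, fix $s\ge1$ such that $\Q_{p^s}(\pi)$ contains the image of every map $F\to K$.

\begin{theorem}\label{thm-1}
Assume that $p>2e$. Let $T\subset F$ be any $\Z_p$-lattice, and put
$$T_j:=\varphi^{-j}\Psi^j(T\otimes_{\Z_p}W)\qquad (j\ge0).$$
Then $D_T=T_j$ for all sufficiently large $j$. Moreover, $D_T=T_j$ as soon as $T_j=T_{j+s}$.
\end{theorem}

A subgroup of $X_k$ of order $p^n$ is potentially liftable exactly when its Dieudonn\'e lattice is $D_T$ for one of the finitely many $T\supset\cO_F$ of index $p^n$. Theorem \ref{thm-1} therefore decides potential liftability by a finite computation in linear algebra, in which no torsion points appear. A lower bound on $p$ that is linear in $e$ is necessary: the formula is false for $e=p+2$ (Example \ref{ex-small}).

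The recursion can also be run backwards, which excludes all lattices $T$ at once. This gives the following classification.

\begin{theorem}\label{thm-2}
Let $p\ge5$ be unramified in $L_0$, and suppose that at most one place of $L_0$ above $p$ is not split in $L$. Then strong CM lifting fails for $(L,p)$ if and only if some place of $L_0$ above $p$ ramifies in $L$ and has residue degree greater than $1$.
\end{theorem}

The affirmative half of Theorem \ref{thm-2} is essentially due to Jing \cite{Jing1}, and we include a short proof of it. The new assertion is the failure for every residue degree greater than $1$. One consequence is that, for all $p\ge5$ and $g\ge3$, some $g$-dimensional abelian variety over $k$ has the maximal order of a CM field as its endomorphism ring and admits no CM lifting at all (Corollary \ref{co-simple}). When the residue degrees are even, we can allow several places and ramification in $L_0$.

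\begin{theorem}\label{thm-3}
Suppose that each place of $L_0$ above $p$ is either split in $L$, or ramified in $L$ and of even residue degree, and that the second case occurs. Let $e$ be the least common multiple of the absolute ramification indices of the places of $L$ above $p$ that are ramified over $L_0$. If $p>2e$, then strong CM lifting fails for $(L,p)$.
\end{theorem}

The restrictions on the other places above $p$ cannot simply be dropped: an inert place can remove the obstruction coming from a ramified one (Example \ref{ex-glue}). We do not obtain a classification for all pairs $(L,p)$.

We now outline the proofs. In \S\ref{sec-2} we write down a period $\omega$ of $X$ as a Hahn series, and express $D_T$ as the specialization of the lattice $\omega T$. The period is an infinite product. Truncating it gives a sequence of lattices $\gN_j$ over $W[\![u]\!]$, each a modification of the Frobenius pullback of the one before. In general the reduction modulo $u$ of a modification is not determined by the reduction of the lattice being modified. The main point, proved in \S\ref{ss-finite}, is that here it is. Since $F$ is commutative, $\gN_j$ carries a Frobenius whose height is bounded independently of $j$ and $T$. The resulting $\varphi$-equivariant section is multiplication by a power series with coefficients in $V$, so it respects $V_\Phi$. In the rest of \S\ref{sec-3} we use the action of inertia to discard the tail of the product. In \S\ref{sec-4} we apply Theorem \ref{thm-1} to special fibres with an action of $\cO_F$, and in \S\ref{sec-5} we deduce Theorems \ref{thm-2} and \ref{thm-3}. The last section lists the cases that remain open.

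Several ingredients have earlier sources. The operator $\Psi$ is a variant of the one used by Laffaille \cite{Laffaille} to construct strongly divisible lattices. Successive modifications of lattices over $W[\![u]\!]$ occur in the work of Genestier and Lafforgue \cite{GL}. The equivariant section is that of Kisin \cite[Lemma 1.2.6]{Kisin}, which we use in the matrix form given by Cais and Liu \cite[\S4.5]{CL}. The fact that inertia does not change special fibres is also the basis of \cite{KLSS}.

\subsection*{Notation}
For a $W$-module $N$ and a $W$-algebra $S$ we write $N_S:=N\otimes_WS$. For a lattice $T\subset F$ we write $T_S:=T\otimes_{\Z_p}S$. If $S$ is a discrete valuation ring with uniformizer $p$, the \emph{index} of an $S$-lattice in $V_S$ is the valuation of the determinant of a basis, taken with respect to a basis of $U$.

\section{Period rings}\label{sec-2}

In this section we describe $D_T$ in terms of an explicit period. We do not yet assume that $p>2e$.

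\subsection{Hahn series and specialization}
Let $C^\flat:=k(\!(u^{\Q})\!)$ be the field of series $\sum_{r\in\Q}c_ru^r$ with well-ordered support. It is complete and algebraically closed. Put $\bA:=W(\cO_{C^\flat})$ and $\bB:=W(C^\flat)$, and write $u^r$ also for the Teichm\"uller lift of $u^r$. By the uniqueness of strict $p$-rings,
$$\bB/p^n=(W/p^n)(\!(u^{\Q})\!),\qquad \varphi\Big(\sum c_ru^r\Big)=\sum\varphi(c_r)u^{pr}.$$
Here $\bA/p^n$ consists of the series with non-negative exponents, and the projection $\bA\to W$ takes the constant term. For a $W$-module $Q$ of finite length we have $Q_\bB=Q(\!(u^\Q)\!)$, and $\ord(x)$ denotes the least exponent occurring in $x\in Q_\bB$. We regard $\gs:=W[\![u]\!]$ as a subring of $\bA$, and the $p$-adic completion $\OcE$ of $\gs[1/u]$ as a subring of $\bB$. The polynomial $E:=u^e-p$ is a unit in $\OcE$.

For a $\bB$-lattice $\Lambda\subset V_\bB$, let $\spe(\Lambda)\subset V$ be the set of constant terms of elements of $\Lambda\cap V_\bA$. The map $\spe$ preserves inclusions and commutes with $\varphi$ and with multiplication by $V^\times$. Since $\bA[1/p]\cap\bB=\bA$, we have $\spe(N_\bB)=N$ for every $W$-lattice $N$. Hence $\spe(\Lambda)$ is always a lattice. If $N_\bB\subset\Lambda\subset N'_\bB$, then inside $(N'/N)(\!(u^\Q)\!)$ we have
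\begin{equation}\label{eq-sp}
\spe(\Lambda)/N=\{\text{constant terms of those }x\in\Lambda/N_\bB\text{ with }\ord(x)\ge0\}.
\end{equation}
Call $\Lambda$ \emph{good} if it has a basis which is also an $\bA[1/p]$-basis of $V_\bA$.

\begin{lemma}\label{lem-good}
If $\Lambda$ is good, the constant terms of such a basis form a basis of $\spe(\Lambda)$, and $\spe(\Lambda)$ has the same index as $\Lambda$.
\end{lemma}

\begin{proof}
The module $\Lambda\cap V_\bA$ is the $\bA$-span of the basis, which gives the first claim. The determinant of the basis is a unit of $\bA[1/p]$. As $\bA$ is $p$-adically separated and $\bA/p$ is a domain, it is $p^n$ times a unit of $\bA$ for some $n$. Both indices equal $n$.
\end{proof}

\begin{lemma}\label{lem-free}
Let $\Lambda\subset V_\OcE$ be an $\OcE$-lattice and put $\gN:=\Lambda\cap V_\gs$. Then $\gN$ is free over $\gs$, with $\gN[1/p]=V_\gs$ and $\gN\otimes_\gs\OcE=\Lambda$. In particular $\Lambda\otimes\bB$ is good, and its specialization is $\gN/u\gN\subset V$.
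\end{lemma}

\begin{proof}
Choose $c$ with $p^cU_\OcE\subset\Lambda\subset p^{-c}U_\OcE$. Then $p^cU_\gs\subset\gN\subset p^{-c}U_\gs$, and $\gN$ generates $\Lambda$ because $\OcE/p^{2c}=(\gs/p^{2c})[1/u]$. The module $p^{-c}U_\gs/\gN$ has no $u$-torsion. It therefore has projective dimension at most $1$ over the two-dimensional regular local ring $\gs$, and so $\gN$ is free.
\end{proof}

For such a lattice we write $\spe(\Lambda)$ in place of $\spe(\Lambda\otimes\bB)$.

\subsection{The period of a type}
Write $U=\prod_{i\in I}U_i$ as a product of discrete valuation rings, with idempotents $\one_i$. Frobenius permutes the factors, and we define $i+1$ by $\varphi(U_i)=U_{i+1}$. By tameness there is $\varpi=(\varpi_i)\in U$ with $U_i=W[\varpi_i]$ and $\varpi_i^{e_i}=p$, where $e_i\mid e$. The maps $F\to K$ correspond to pairs $(i,\zeta)$ with $\zeta^{e_i}=1$, by the rule $\varpi_i\mapsto\zeta^{-1}\pi^{e/e_i}$. Thus $\Phi$ is given by sets $\Sigma_i$ of $e_i$-th roots of unity. Put
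$$a_i:=\#\Sigma_i,\qquad b_i:=a_ie/e_i\le e.$$
The characteristic polynomial of $\pi$ on the $V$-module $V_\Phi$ is
$$\xi:=\Big(\prod_{\zeta\in\Sigma_i}(u^{e/e_i}-\zeta\varpi_i)\Big)_{i\in I}\in U[u].$$
Let $\xi'$ be the polynomial attached to the complement of $\Phi$. Then
$$\xi\xi'=E,\qquad V_\Phi=\xi'(\pi)V_K,\qquad \xi(0)=\beta,\qquad \xi'(0)=-p\beta^{-1}.$$
With $u^b:=(u^{b_i})_i$ we have
\begin{equation}\label{eq-eta}
\xi=u^b\eta,\qquad \eta=1+\eta_1u^{-1}+\dots+\eta_eu^{-e},\qquad \eta_n\in\varpi U .
\end{equation}
In particular $\xi$ is a unit of $U_\OcE$.

\begin{lemma}\label{lem-modif}
Let $\Lambda$ and $\gN$ be as in Lemma \ref{lem-free} and put $N:=\gN/u\gN$. Let $\gN(\pi):=\gN/E\gN$, an $\cO_K$-lattice in $V_K$ with reduction $N/pN$. Then $p\beta^{-1}\spe(\xi\Lambda)$ is the preimage in $N$ of the image of $V_\Phi\cap\gN(\pi)$ in $N/pN$. In particular, for every $W$-lattice $N\subset V$,
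$$\Psi(N)=\spe(\xi\cdot(\varphi N)_\bB).$$
\end{lemma}

\begin{proof}
Put $\gN':=\xi\Lambda\cap V_\gs$. Since $\xi'\xi\Lambda=E\Lambda=\Lambda$, we have
$$\xi'\gN'=\Lambda\cap\xi'V_\gs=\gN\cap\xi'V_\gs .$$
This is the preimage in $\gN$ of $V_\Phi\cap\gN(\pi)$. It contains $E\gN$, so its image in $N$ contains $pN$. Setting $u=0$ gives the result.
\end{proof}

Now put $\alpha_i:=\sum_{l\ge1}b_{i+l}p^{-l}\in\Q$, and define
$$\omega:=u^\alpha\prod_{l\ge1}\varphi^{-l}(\eta).$$
This is an analogue of the Anderson--Thakur function \cite{AT}. The product is to be expanded formally. Modulo $p^n$, only products of fewer than $ne$ non-constant terms survive. Their exponents are sums of boundedly many elements of the well-ordered set $\{-mp^{-l}:1\le m\le e,\ l\ge1\}$. These sums form a well-ordered set, and each is attained finitely often. So $\omega$ is a well-defined unit of $U_\bB$. Since $p\alpha_{i-1}=b_i+\alpha_i$, it satisfies
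\begin{equation}\label{eq-omega}
\varphi(\omega)=\xi\omega .
\end{equation}

\subsection{CM $p$-divisible groups}\label{ss-cm}
The ring $\cO_C:=\bA/E$ is the ring of integers of a complete algebraically closed field $C$ with residue field $k$. We embed $K$ in $C$ by $\pi\mapsto u$.

We use the classification of Fargues and Scholze--Weinstein \cite[\S14.1, \S14.4]{SW} in the following form. The category of $p$-divisible groups $G$ over $\cO_C$ is equivalent to that of finite free $\bA$-modules $M$ with an isomorphism $\phi:(\varphi^*M)[1/E]\to M[1/E]$ such that $M\subset\phi(\varphi^*M)\subset E^{-1}M$. Functorially in $G$,
$$T_pG=(M\otimes_\bA\bB)^{\phi=1},\qquad (\Lie G)[1/p]\simeq(\phi(\varphi^*M)/M)[1/p],$$
and $M\otimes_\bA W$ is the covariant Dieudonn\'e module $\DD(G_k)$. Our $M$ and $\DD$ are the pullbacks along $\varphi^{-1}$ of those in \emph{loc.\ cit.} With this normalization, $D=\DD(G_k)$ satisfies $D\subset\phi D\subset p^{-1}D$ and $\Lie G_k\simeq\phi D/D$.

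Let $X$ correspond to $M=U_\bA$ with $\phi=\xi^{-1}\varphi$. Then $\cO_F$ acts on $X$, the type of $X$ is $\Phi$, and $\DD(X_k)=(U,\beta^{-1}\varphi)$. By \eqref{eq-omega} we have $T_pX=\omega\cO_F$, which we identify with $\cO_F$. For a lattice $T\subset F$, let $X_T$ be the group quasi-isogenous to $X$ with Tate module $T$. Its module $M_T$ is free over $\bA$, with $M_T[1/p]=V_\bA$ and $M_T\otimes\bB=\omega T_\bB$. Lemma \ref{lem-good} now gives:

\begin{prop}\label{prop-DT}
The lattice $\omega T_\bB$ is good and $D_T=\spe(\omega T_\bB)$. The lattices $D_T$ and $T_W$ have the same index, and $D_{xT}=xD_T$ for $x\in F^\times$.
\end{prop}

We also need two standard facts of local CM theory \cite[\S3.7]{CCO}.
\begin{enumerate}
\item[(CM1)] A $p$-divisible group over $\cO_C$ of height $h$, with a faithful action of $F$ up to isogeny of type $\Phi$, is $F$-linearly isogenous to $X$. It is therefore $F$-linearly isomorphic to some $X_T$.
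\item[(CM2)] The group $X$, with its $\cO_F$-action, has a model $X_1$ over the integers of $K_1:=\Q_{p^s}(\pi)$. The inertia group of $K_1$ acts on $T_pX_1$ with image $\Nm_\Phi(\cO_{K_1}^\times)\subset\cO_F^\times$. Here $\Nm_\Phi(x):=\det_F(x\mid(\Lie X_1)[1/p])$ is the reflex norm.
\end{enumerate}
In particular, each $X_T$ is defined over the integers of a finite extension of $K$.

\section{Computing the special fibre}\label{sec-3}

In this section we prove Theorem \ref{thm-1}. We fix $T$ and, except in Example \ref{ex-small}, assume that $p>2e$.

\subsection{Finite modifications}\label{ss-finite}
For $j\ge0$ put
$$\Lambda_j:=\xi\varphi(\xi)\cdots\varphi^{j-1}(\xi)\,T_\OcE,\qquad \gN_j:=\Lambda_j\cap V_\gs,\qquad N_j:=\spe(\Lambda_j)=\gN_j/u\gN_j .$$
Write $\varphi^*\Lambda_j$ for the $\OcE$-span of $\varphi(\Lambda_j)$, and define $\varphi^*\gN_j$ similarly. The image under $\varphi$ of a basis of $\gN_j$ is a basis of both $\varphi^*\Lambda_j$ and $V_\gs$, so $\varphi^*\gN_j=\varphi^*\Lambda_j\cap V_\gs$. Since $\varphi$ fixes $T$ and $V$ is commutative,
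\begin{equation}\label{eq-two}
\Lambda_{j+1}=\xi\cdot\varphi^*\Lambda_j=\varphi^j(\xi)\cdot\Lambda_j .
\end{equation}

\begin{prop}\label{prop-rec}
We have $N_{j+1}=\Psi(N_j)$ for all $j\ge0$. Hence $T_j=\varphi^{-j}(N_j)$.
\end{prop}

\begin{proof}
Put $\theta:=\xi\varphi^j(\xi')$ and $\theta':=\xi'\varphi^j(\xi)$. By \eqref{eq-two} we have $\theta\cdot\varphi^*\Lambda_j=\Lambda_j$ and $\theta'\Lambda_j=\varphi^*\Lambda_j$. Let $\bn$ be a basis of $\gN_j$, written as a row vector. As $\theta,\theta'\in U[u]$, there are matrices $P,P'\in\mathrm M_h(\gs)$ with
$$\theta\varphi(\bn)=\bn P,\qquad \theta'\bn=\varphi(\bn)P'.$$
Then $PP'=E\varphi^j(E)$. So $P_0:=P(0)$ satisfies $p^2P_0^{-1}\in\mathrm M_h(W)$.

Following \cite[Lemma 1.2.6]{Kisin} and \cite[\S4.5]{CL}, put $Z_{-1}:=1$ and
$$Z_n:=P\varphi(P)\cdots\varphi^n(P)\,\varphi^n(P_0)^{-1}\cdots\varphi(P_0)^{-1}P_0^{-1}\qquad(n\ge0).$$
Since $u$ divides $P-P_0$, we have
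$$Z_n-Z_{n-1}\in p^{-2(n+1)}u^{p^n}\mathrm M_h(\gs).$$
Thus $Z_n$ tends $u$-adically to a matrix $Z$ over $K_0[\![u]\!]$ with $Z(0)=1$ and $P\varphi(Z)=ZP_0$. On the disc $|u|\le|\pi|$, the matrix $\varphi(Z_n-Z_{n-1})$ has $p$-adic valuation at least
$$\frac{p^{n+1}}{e}-2(n+1).$$
These numbers tend to infinity, and they are all positive because $p>2e$. Therefore $\varphi(Z)$ converges at $u=\pi$, and
\begin{equation}\label{eq-Z}
\varphi(Z)(\pi)\in1+\pi\,\mathrm M_h(\cO_K).
\end{equation}

The product $\lambda:=\prod_{n\ge0}\varphi^n(\theta/\theta(0))\in V[\![u]\!]$ converges on the open unit disc and satisfies $\theta\varphi(\lambda)=\theta(0)\lambda$. So the row vectors $\bn Z$ and $\lambda\,\bn(0)$ both solve the equation
$$\theta\varphi(\mathbf x)=\mathbf xP_0 .$$
They have the same constant term. A solution divisible by $u^r$ is divisible by $u^{pr}$, so their difference is zero. Applying $\varphi$ and evaluating at $\pi$, we obtain
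$$\varphi(\bn)(\pi)\cdot\varphi(Z)(\pi)=\mu\cdot\varphi(\bn(0)),\qquad \mu:=\varphi(\lambda)(\pi)\in V_K .$$
By \eqref{eq-Z}, multiplication by $\mu$ is an isomorphism
$$\varphi(N_j)\otimes_W\cO_K\longrightarrow(\varphi^*\gN_j)(\pi)$$
which induces the identity on the common reduction $\varphi(N_j)/p$. In particular $\mu$ is a unit of $V_K$, so $\mu V_\Phi=V_\Phi$. Hence the intersections of $V_\Phi$ with these two lattices have the same image in $\varphi(N_j)/p$. By Lemma \ref{lem-modif}, applied to $\varphi^*\Lambda_j$, this says that $p\beta^{-1}N_{j+1}=\Fil(\varphi N_j)$.
\end{proof}

We record the properties of the sequence $T_j$ that will be used in \S\ref{sec-4}. Put $\beta_j:=\varphi^{-j}(\beta)$.

\begin{co}\label{co-props}
All the $T_j$ have the same index, and for $j\ge1$ the following hold.
\begin{enumerate}
\item $T_j=\spe(\varphi^{-j}(\xi)\cdot(T_{j-1})_\bB)$.
\item A $U$-stable lattice that is contained in (resp.\ contains) $T_{j-1}$ is contained in (resp.\ contains) $T_j$.
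\item $\beta_jT_{j-1}\subset T_j\subset p^{-1}\beta_jT_{j-1}$.
\item $\beta\,T_{j-1}\subset\varphi(T_j)\subset p^{-1}\beta\,T_{j-1}$.
\end{enumerate}
\end{co}

\begin{proof}
The statement on indices follows from Lemma \ref{lem-good}, as $\xi$ is a unit of $U_\OcE$. Part (1) is Lemma \ref{lem-modif}, part (2) follows from (1), and part (3) follows from the inclusions $pN\subset\Fil N\subset N$. For (4), the second equality in \eqref{eq-two} gives
$$\varphi^{j-1}(\xi)\gN_{j-1}\subset\gN_j,\qquad \varphi^{j-1}(\xi')\gN_j\subset\gN_{j-1}.$$
Set $u=0$, apply $\varphi^{1-j}$, and use Proposition \ref{prop-rec}.
\end{proof}

Parts (1)--(3) do not use the hypothesis $p>2e$.

\subsection{The action of inertia}
Let $R\subset U$ be the $W$-subalgebra generated by $\Nm_\Phi(\cO_{K_1}^\times)$. Its generators lie in $\cO_F$, so $\varphi(R)=R$.

\begin{lemma}\label{lem-inertia}
The lattice $D_T$ is stable under $R$. For each $n$, the coefficients of the Hahn series $\omega \bmod p^n$ lie in the image of $R$ in $U/p^n$.
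\end{lemma}

\begin{proof}
After scaling $T$ we may assume that $T\supset\cO_F$. Then $X_T=X_1/H$ for a finite flat subgroup $H$ defined over a finite extension of $K_1$. An element $\sigma$ of inertia acts trivially on $k$, so $H$ and $\sigma H$ have the same special fibre in $X_k$. By (CM2) we get $xD_T=D_{xT}=D_T$ for all $x\in\Nm_\Phi(\cO_{K_1}^\times)$. This proves the first claim.

By transitivity of determinants, $\Nm_\Phi(x)=\prod_{l=0}^{s-1}\varphi^l(\det_V(x\mid V_\Phi))$. Let $y\in\Z_{p^s}$ satisfy $y^{p^s-1}=1$. By \eqref{eq-eta}, with $\eta_0:=1$,
$${\det}_V(y\mid V_\Phi)=(y^{b_i})_i,\qquad {\det}_V(1-y\pi\mid V_\Phi)=\sum_{n=0}^e\eta_ny^n .$$
As $i+s=i$ for all $i$, we have $\sum_{l=0}^{s-1}b_{i-l}p^l=(p^s-1)\alpha_i$. Therefore
$$\Nm_\Phi(y)=\sum_{i\in I}\one_i\,y^{(p^s-1)\alpha_i},\qquad
\Nm_\Phi(1-y\pi)=\prod_{l=0}^{s-1}\sum_{n=0}^e\varphi^l(\eta_n)\,y^{np^l}.$$
Both expressions are polynomials in $y$ over $U$ of degree at most $e(p^s-1)/(p-1)$, which is less than $p^s-1$. Their values at all $(p^s-1)$-th roots of unity lie in $R$, so their coefficients do too.

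The first polynomial shows that $\sum_{\alpha_i=r}\one_i\in R$ for every $r$. In the second, the coefficient of $y^n$ is $\eta_n$ for $n\le e$, since $e<p$. Thus $u^\alpha$ and all the factors $\varphi^{-l}(\eta)$ of $\omega$ have coefficients in $R$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Put $\tau_j:=\varphi^{-j}(\omega)$. By \eqref{eq-omega} we have $\Lambda_j\otimes\bB=\omega^{-1}\varphi^j(\omega)T_\bB$. So Proposition \ref{prop-rec} gives
$$T_j=\spe(\tau_j^{-1}\omega T_\bB).$$
As $T_j$ and $D_T$ have the same index, it suffices to show that $D_T\subset T_j$ for large $j$.

Choose $c\ge1$ with $p^cU\subset T_W\subset p^{-c}U$, and put $Q:=p^{-c}U/p^cU$. The lattices $\omega T_\bB$ and $\tau_j^{-1}\omega T_\bB$ lie between $p^cU_\bB$ and $p^{-c}U_\bB$, so we may compute in $Q(\!(u^\Q)\!)$. Let $m_1,\dots,m_h$ be a basis of $M_T$. Their constant terms $d_1,\dots,d_h$ form a basis of $D_T$. Because supports are well ordered, there is $\epsilon>0$ with $\ord(m_r-d_r)\ge\epsilon$ for all $r$. Choose $\kappa>0$ with $\ord(\omega^{\pm1}\bmod p^{2c})\ge-\kappa$. Then $\ord(\tau_j^{\pm1}\bmod p^{2c})\ge-\kappa p^{-j}$.

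Let $d\in D_T$. By Lemma \ref{lem-inertia}, the coefficients of $\tau_jd\in Q(\!(u^\Q)\!)$ lie in $D_T/p^cU$. Expressing each nonzero coefficient in terms of the $d_r$, we can write
$$\tau_jd=\sum_rx_rd_r,\qquad x_r\in\bB/p^{2c},\qquad\ord(x_r)\ge-\kappa p^{-j}.$$
The element $z:=\tau_j^{-1}\sum_rx_rm_r$ lies in the image of $\tau_j^{-1}\omega T_\bB$, and
$$\ord(z-d)\ge\epsilon-2\kappa p^{-j}.$$
This is positive once $p^j>2\kappa/\epsilon$. For such $j$ we get $d\in T_j$ from \eqref{eq-sp}.

For the last assertion, extend $\varphi$ to $V_K$ by $\varphi(\pi)=\pi$. Then $\varphi^s$ preserves $V_\Phi$ and fixes $\beta$, so it commutes with $\Psi$. If $T_j=T_{j+s}$, it follows that $T_j=T_{j+ns}$ for all $n\ge0$. Hence $T_j=D_T$.
\end{proof}

\begin{example}\label{ex-small}
Theorem \ref{thm-1} is false when $e=p+2$. Take $F=\Q_{p^2}(\varpi)$ with $\varpi^e=p$, so that $I=\{0,1\}$. Let $\Sigma_0$ consist of all $e$-th roots of unity except $1$, and let $\Sigma_1$ be empty. Then $\xi=(\sum_{n=0}^{p+1}\varpi^nu^{p+1-n},\,1)$. Put
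$$T:=\cO_F+\varpi^{-p-1}\Z_p[\varpi],$$
so that $T_W/U$ is the diagonal in $\varpi^{-p-1}U/U$. Corollary \ref{co-props}(1) gives $T_1=U+\varpi^{-p-1}U_0$. This lattice is $U$-stable, so $T_j=T_1$ for all $j\ge1$.

On the other hand, $\omega T_\bB/U_\bB$ is the graph of multiplication by the ratio $\omega_1/\omega_0$ of the two components of $\omega$. We have $\alpha_1-\alpha_0=1$. For $n\le p$, the coefficient of $\varpi^n$ in $\omega_1/\omega_0$ therefore has leading term $u^{1-n/p}$. So $D_T/U$ is the graph of multiplication by $\varpi^p$, and $D_T\ne T_1$.
\end{example}

\section{Lie types}\label{sec-4}

Let $Y$ be a $p$-divisible group of height $h$ over $k$ with a faithful action of $\cO_F$. Its \emph{Lie type} is $\delta=(\delta_i)_{i\in I}$, where $\delta_i:=\dim_k\one_i\Lie Y$. Such groups are classified up to $\cO_F$-linear isomorphism by their Lie types, and every $\delta$ with $0\le\delta_i\le e_i$ occurs; see \cite{Yu} and \cite[\S4.2]{CCO}. We write $Y_\delta$ for the group of Lie type $\delta$. A $U$-stable Dieudonn\'e lattice $\varpi^nU:=\prod_i\varpi_i^{n_i}U_i$ in $(V,\beta^{-1}\varphi)$ has Lie type
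\begin{equation}\label{eq-lie}
\delta_i=a_i+n_i-n_{i-1}.
\end{equation}
Two such lattices with the same Lie type thus differ by an element of $F^\times$.

We say that \emph{$\delta$ lifts with type $\Phi$} if $Y_\delta$ is $F$-linearly isomorphic to the special fibre of some $X_T$. By Proposition \ref{prop-DT}, every $U$-stable lattice of Lie type $\delta$ is then of the form $D_T$. We assume $p>2e$ throughout this section.

\subsection{Unramified fields}
The next result is the unramified case of the affirmative part of Jing's work \cite{Jing1}. We derive it from Theorem \ref{thm-1}.

\begin{prop}\label{prop-interval}
Let $F=\Q_{p^f}$, identify $I$ with $\Z/f$, and let $\Phi$ consist of $d$ consecutive elements of $I$. Then every Lie type $\delta$ with $\sum\delta_i=d$ lifts with type $\Phi$.
\end{prop}

\begin{proof}
We may assume that $0<d<f$. Put $d':=f-d$ and number $I$ so that $\Phi=\{1-d,\dots,0\}$. Then $\beta$ has component $-p$ at $i\in\Phi$ and $1$ elsewhere.

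Define $n_{-d}:=0$ and $n_i:=n_{i-1}+a_i-\delta_i$ for $-d<i\le d'$. Then $n_{d'}=0$, and $p^{-n}U$ has Lie type $\delta$. The differences $n_i-n_{i-1}$ lie in $\{0,1\}$ for $i\le0$ and in $\{0,-1\}$ for $i>0$. So there is a Young diagram $\Gamma\subset[1,d]\times[1,d']$ with exactly $n_i$ boxes $(r,t)$ on the diagonal $t-r=i$. The lattice $p^{-n}U$ is generated by $U$ and the elements
$$\varepsilon_{r,t}:=p^{-\min(r,t)}\one_{t-r},\qquad(r,t)\in\Gamma .$$
Let $x_1,\dots,x_f$ be a $\Z_p$-basis of $\cO_F$ and put
$$T:=\cO_F+\sum_{(r,t)\in\Gamma}\Z_p\,p^{-r}x_t .$$
Both $T_W$ and $p^{-n}U$ contain $U$ with colength $\#\Gamma$. It therefore suffices to prove that $\varepsilon_{r,t}\in T_j$ for all $(r,t)\in\Gamma$ and $j\ge d'-t+r$.

We use induction on $r$. By Corollary \ref{co-props}(2), every $T_j$ contains $U$, and we need only treat $j=d'-t+r$. The components of $x_1,\dots,x_t$ at $t$ consecutive indices form an invertible matrix over $W$, since its determinant reduces to a Moore determinant. Hence some $y\in Wx_1+\dots+Wx_t$ has
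$$y_i=0\quad(1-r\le i<t-r),\qquad y_{t-r}=1 .$$
We have $p^{-r}y\in T_0$, so $z:=\beta_1\cdots\beta_j\,p^{-r}y$ lies in $T_j$ by Corollary \ref{co-props}(3). Its components are $z_i=\pm p^{\nu_i-r}y_i$, where $\nu_i$ is the number of integers in $[i+1,i+j]$ whose class lies in $\Phi$. Let $i$ run from $1-r$ to $f-r$.
\begin{itemize}
\item If $i<t-r$, then $z_i=0$.
\item If $i=t-r+l$ with $0\le l<r$, then $i+j=d'+l$ and $\nu_i=\max(0,-i)+l$. So $z_i\one_i=\pm y_i\,\varepsilon_{r-l,t}$.
\item If $t\le i\le f-r$, then $\nu_i\ge\min(i+j,f)-\max(i,d')\ge r$. So $z_i\in W$.
\end{itemize}
The terms with $l\ge1$ lie in $T_j$ by induction. Hence so does $\varepsilon_{r,t}$.
\end{proof}

\subsection{Balanced types}
Call $\Phi$ \emph{balanced} if $a_i=e_i/2$ for all $i$. In this case $\beta U=\beta_jU=p\beta^{-1}U$ for all $j$, and $u^b=u^{e/2}$ is a scalar. So Corollary \ref{co-props}(1) becomes
\begin{equation}\label{eq-gamma}
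T_j=\spe(\gamma_j\cdot(T_{j-1})_\bB),\qquad\gamma_j:=\varphi^{-j}(\eta).
\end{equation}
Both $\gamma_j-1$ and $\gamma_j^{-1}-1$ involve only negative powers of $u$, with coefficients in $\varpi U$. If $T_j=D$ is $U$-stable, parts (3) and (4) of the same corollary give
\begin{equation}\label{eq-window}
\beta(D+\varphi D)\subset T_{j-1}\subset\beta^{-1}(D\cap\varphi D).
\end{equation}

\begin{prop}\label{prop-even}
If $\Phi$ is balanced and $\delta_i\in\{0,e_i\}$ for all $i$, then $\delta$ does not lift with type $\Phi$.
\end{prop}

\begin{proof}
Suppose that $D=D_T=\varpi^nU$ has Lie type $\delta$. By \eqref{eq-lie}, $n_i-n_{i-1}=\pm e_i/2$ for all $i$. Hence $\varphi D\ne D$ and $\beta(D+\varphi D)=D\cap\varphi D$. We claim that $T_j=D$ implies $T_{j-1}=D$ for $j\ge1$. Theorem \ref{thm-1} then gives $T_0=D$, which is impossible because $\varphi T_0=T_0$.

Assume $T_j=D$. The $U$-module $Q:=(D+\varphi D)/(D\cap\varphi D)$ is killed by $p$. It is the direct sum of the images $Q'$ of $D$ and $Q''$ of $\varphi D$. By \eqref{eq-window}, $T_{j-1}$ corresponds to a $k$-subspace $S\subset Q$. Comparing indices gives $\dim S=\dim Q'$.

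By \eqref{eq-gamma} and \eqref{eq-sp}, the $C^\flat$-subspace $\gamma_jS_\bB$ of $Q_\bB$ specializes to $Q'$. It therefore meets $Q''_\bB$ trivially, and is the graph of a linear map $\psi:Q'_\bB\to Q''_\bB$. We have $\ord(\psi x)>0$ for every $x\in Q'$. Otherwise a suitable multiple of $x+\psi x$ by a power of $u$ would specialize to an element outside $Q'$.

Since $\gamma_j$ preserves $Q'_\bB$ and $Q''_\bB$, the subspace $S$ is the graph of a $k$-linear map $\psi_0:Q'\to Q''$, and $\psi=\gamma_j\psi_0\gamma_j^{-1}$. The coefficient of $u^0$ on the right is $\psi_0$, while on the left it is zero. So $S=Q'$, as claimed.
\end{proof}

Lie types as in Proposition \ref{prop-even} have the dimension of a balanced type only when the residue degrees are even. For odd residue degree we go back two steps.

\begin{prop}\label{prop-odd}
Suppose that $e_i=2$ and $a_i=1$ for all $i$. Let $J\subset I$ satisfy
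$$J\cup(J+1)=I,\qquad J\cap(J+1)=\{o\},\qquad o+1\ne o .$$
Then the Lie type of $D:=\varpi U+\sum_{i\in J}U_i$ does not lift with type $\Phi$.
\end{prop}

\begin{proof}
By \eqref{eq-lie}, $D$ is a Dieudonn\'e lattice, and clearly $\varphi D\neq D$. Suppose that $D=D_T$. As before, it suffices to show that $T_j=D$ implies $N:=T_{j-1}=D$ for $j\ge1$. By \eqref{eq-window},
$$\varpi U\subset N\subset U+\varpi^{-1}U_o .$$
The element $\gamma_j$ acts trivially on $(U/\varpi U)_\bB$, so it preserves $(N\cap U)_\bB$. By \eqref{eq-gamma} we get $N\cap U\subset D$. If $N\subset U$, then $N=D$ by comparison of indices. We assume that $N\not\subset U$ and derive a contradiction.

Put $H:=(N\cap U)/\varpi U$, a subspace of $k^J\subset k^I=U/\varpi U$. If $\one_o\in H$, then $\varpi U\cdot N\subset\varpi U+U_o\subset N$. In that case $\gamma_j$ preserves $N_\bB$, and $N=D\subset U$, contrary to assumption. Hence $\one_o\notin H$, which means that $H\cap k^{J+1}=0$. It follows that
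\begin{equation}\label{eq-meet}
xN\cap x'\varphi(N)=\varpi U\qquad\text{for all }x,x'\in U^\times .
\end{equation}
Indeed, the left side lies in $U$ because $o+1\ne o$. Its image in $k^I$ lies in $xH\cap k^{J+1}=0$.

If $j=1$, then $\varphi(N)=N$, and \eqref{eq-meet} gives $N=\varpi U$. If $j\ge2$, then parts (3) and (4) of Corollary \ref{co-props}, together with \eqref{eq-meet}, give
$$T_{j-2}\subset\beta_{j-1}^{-1}N\cap\beta^{-1}\varphi(N)=U,$$
and so $N\subset U$ by part (2). Both conclusions contradict $N\not\subset U$.
\end{proof}

\begin{example}\label{ex-move}
A balanced type may lift Lie types other than $(a_i)$. Let $p\ge13$ and $F=\Q_{p^2}(\varpi)$ with $\varpi^6=p$. For a primitive sixth root of unity $\zeta$, take $\Sigma_0=\{1,\zeta^2,\zeta^4\}$ and $\Sigma_1=\{1,\zeta,\zeta^2\}$. Then $\eta_1=(0,-2\zeta\varpi)$. For $T=\cO_F+\Z_p\varpi^{-2}$, formula \eqref{eq-gamma} gives $T_1=U+\varpi^{-1}U_0$. This lattice is $U$-stable, so it equals $D_T$. Its Lie type is $(2,4)$, whereas $(a_0,a_1)=(3,3)$.
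\end{example}

\section{Strong CM lifting}\label{sec-5}

We return to the CM field $L$. We view a CM type of $L$ as a set $\Phi$ of embeddings $L\to\overline{K}_0$ containing one member of each complex conjugate pair.

\subsection{Reduction to $p$-divisible groups}

\begin{lemma}\label{lem-ST}
Let $A$ be a $g$-dimensional abelian variety over $k$ with an embedding $L\to\End^0(A)$. Then $A$ has an $L$-linear CM lifting if and only if $A[p^\infty]$ lifts, over the integers of a finite extension of $K_0$, to a $p$-divisible group to which the action of $L\otimes\Q_p$ extends up to isogeny and whose type is a CM type of $L$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, some order of $L$ acts on both $A$ and the given lift of $A[p^\infty]$. The Serre--Tate theorem produces a formal abelian scheme lifting $A$ with an action of this order. A $g$-dimensional formal abelian scheme over such a ring, with an action of $L$ up to isogeny, is algebraizable when $L$ acts on its generic Lie algebra through a CM type \cite[Theorem 2.2.3]{CCO}.
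\end{proof}

\begin{remark}
In \cite{CCO} and \cite{Jing1} the question is posed over a finite field, and the lifting is allowed over any local domain of characteristic $0$ with that residue field. Such a lifting gives one in our sense. One descends to a local ring essentially of finite type over $\Z$, completes, passes to a one-dimensional quotient domain of characteristic $0$, normalizes, and extends the residue field to $k$. So our counterexamples are also counterexamples to the original question, over every finite field of definition.
\end{remark}

\begin{prop}\label{prop-pos}
Suppose that $p$ is unramified in $L_0$, and that each place of $L_0$ above $p$ which ramifies in $L$ has residue degree $1$. Then strong CM lifting holds for $(L,p)$.
\end{prop}

\begin{proof}
Let $\cO_L$ act on $A$, and write $A[p^\infty]=\prod_{w\mid p}Y_w$. The group $Y_w$ has height $[L_w:\Q_p]$, and $Y_{\bar w}$ is isogenous to its dual. By Lemma \ref{lem-ST} it suffices to lift each $Y_w$ with a type $\Phi_w$, in such a way that $\Phi_{\bar w}$ is the conjugate of the complement of $\Phi_w$. Let $v$ be the place of $L_0$ below $w$.

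If $v$ splits, choose for one of the two places $w$ an interval $\Phi_w$ of length $\dim Y_w$. Then $\Phi_{\bar w}$ is an interval of length $\dim Y_{\bar w}$. If $v$ is inert of residue degree $f$, choose an interval of length $f$ in $\Z/2f$. Its conjugate is its complement. In both cases Proposition \ref{prop-interval} applies. If $v$ ramifies, then $L_w/\Q_p$ is ramified quadratic and has only one Lie type of dimension $1$. This Lie type lifts with either type of cardinality $1$, taking $T=\cO_{L_w}$.
\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm-neg}
Suppose that no place of $L_0$ above $p$ is inert in $L$, and that at least one is ramified. Let $F$ be the product of the completions of $L$ at the places above $p$ that are ramified over $L_0$, and assume that $p>2e$ for this $F$. Then strong CM lifting fails for $(L,p)$ in each of the following cases.
\begin{enumerate}
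\item Every factor of $F$ has even residue degree.
\item Every factor of $F$ has ramification index $2$, exactly one factor has odd residue degree $f$, and $f>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factors of $F$ correspond to the orbits of $i\mapsto i+1$ on $I$. In case (1), let $\delta_i$ alternate between $0$ and $e_i$ on each orbit. In case (2), let $J$ contain every second element of each even orbit, together with the elements $0,2,\dots,f-1$ of the odd orbit $\Z/f$. Then $J$ is as in Proposition \ref{prop-odd}, with $o=0$, and we let $\delta$ be the Lie type defined there. By Propositions \ref{prop-even} and \ref{prop-odd}, $\delta$ does not lift with any balanced type. On each factor of $F$, the group $Y_\delta$ is isoclinic of slope $1/2$.

Choose a CM type of $L$ which, for each split place $v=w\bar w$ above $p$, contains all the embeddings inducing one of $w,\bar w$. Let $A'$ be the reduction over $k$ of an abelian variety of this type with multiplication by $\cO_L$. The factors of $A'[p^\infty]$ at the split places are \'etale or multiplicative. Each remaining factor has dimension half its height. By \eqref{eq-lie}, their product admits an $\cO_F$-linear isogeny to $Y_\delta$. Let $A$ be the quotient of $A'$ by the kernel. Then $\cO_L$ acts on $A$, and the local-local part of $A[p^\infty]$ is $Y_\delta$.

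Suppose that $\mathcal A$ is an $L$-linear CM lifting of $A$. Let $G$ be the quotient of the connected part of $\mathcal A[p^\infty]$ by its multiplicative part. Then $G$ lifts $Y_\delta$, and $F$ acts on $G$ up to isogeny. The type $\Phi$ of $G$ is the part of the CM type of $\mathcal A$ belonging to $F$. Complex conjugation is trivial on the maximal unramified subalgebra of $F$. So for each $i\in I$ it permutes the $e_i$ embeddings belonging to $i$, and $\Phi$ contains exactly half of them. Thus $\Phi$ is balanced. By (CM1), $\delta$ lifts with type $\Phi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-2} and \ref{thm-3}]
Theorem \ref{thm-3} is Theorem \ref{thm-neg}(1). In the setting of Theorem \ref{thm-2}, suppose that some place above $p$ is ramified in $L$ and has residue degree greater than $1$. Then the other places split, and $F$ is a field with $e=2$. Since $p\ge5$, one of the two cases of Theorem \ref{thm-neg} applies. If there is no such place, Proposition \ref{prop-pos} applies.
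\end{proof}

\begin{co}\label{co-simple}
For all $p\ge5$ and $g\ge3$ there is a simple $g$-dimensional abelian variety over $k$ which has no CM lifting and whose endomorphism ring is the maximal order of a CM field of degree $2g$.
\end{co}

\begin{proof}
By weak approximation, choose $L_0$ of degree $g$ in which $p$ is unramified and has two places above it, of residue degrees $g-1$ and $1$. Choose $L$ in which the first ramifies and the second splits. The variety $A$ constructed in Theorem \ref{thm-neg} has $p$-rank $1$. It is isotypic because $L$ is a field of degree $2g$, so it is simple. The division algebra $\End^0(A)$ acts on the one-dimensional rational Tate module of the \'etale part of $A[p^\infty]$, so it is commutative. Hence $\End^0(A)=L$ and $\End(A)=\cO_L$. Any CM lifting of $A$ would therefore be $L$-linear.
\end{proof}

\begin{example}\label{ex-glue}
Inert places cannot be allowed in Theorem \ref{thm-neg}. Let $g=3$, and let $p\ge5$ have two places in $L_0$. Suppose that the first has residue degree $2$ and ramifies in $L$, and that the second has residue degree $1$ and is inert. Then $F:=L\otimes\Q_p=F_1\times\Q_{p^2}$ and $I=\{0,1\}\sqcup\{0',1'\}$. By Proposition \ref{prop-even}, the Lie types $(0,2)$ and $(2,0)$ of $F_1$ do not lift with a balanced type. Nevertheless, strong CM lifting holds for $(L,p)$.

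To see this, take a CM type with $a=(1,1;1,0)$, so that $b=(1,1;2,0)$. For a uniformizer $\rho$ of $F_1$ and $\sigma\in\mathrm{Gal}(\Q_{p^2}/\Q_p)$, put
$$T:=\cO_F+\{(\rho^{-1}x,\ p^{-1}\sigma(x)):x\in\Z_{p^2}\}.$$
Then $T_W/U\subset\varpi^{-1}U/U\simeq k^I$ is a sum of two lines, with supports $\{i,1'\}$ and $\{i+1,0'\}$. Either value of $i\in\{0,1\}$ occurs, according to the choice of $\sigma$. The element $\varphi^{-1}(\xi)$ acts on $(\varpi^{-1}U/U)_\bB$ by $(u^{1/p},u^{1/p};1,u^{2/p})$. Hence
$$D_T=T_1=U+\varpi^{-1}(U_i+U_{0'}).$$
This gives the Lie types $(0,2;0,1)$ and $(2,0;0,1)$. Exchanging $0'$ and $1'$ gives $(0,2;1,0)$ and $(2,0;1,0)$. The two remaining possibilities for $A[p^\infty]$ are $(1,1;1,0)$ and $(1,1;0,1)$, and they lift with $T=\cO_F$. Lemma \ref{lem-ST} now applies in all cases.
\end{example}

\section{Further Questions}

Our results leave three cases open.

\subsection{Small primes}
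The bound $p>2e$ is needed for \eqref{eq-Z}, and Example \ref{ex-small} shows that it can be improved by at most about a factor of $2$. We do not know the optimal bound. For smaller $p$, or for wildly ramified $F$, we have no comparable description of $D_T$.

\subsection{Odd residue degree}
Proposition \ref{prop-odd} requires $e_i=2$, and its proof uses this in \eqref{eq-meet}. We do not know whether strong CM lifting always fails, for large $p$, when the only non-split place of $L_0$ above $p$ has odd residue degree greater than $1$ and is ramified both over $\Q$ and in $L$.

\subsection{Several non-split places}
By Example \ref{ex-glue}, strong CM lifting cannot be decided one place at a time. Theorem \ref{thm-1} applies to all of $L\otimes\Q_p$ when $p$ is large, and so reduces the general question to one about the operator $\Psi$. It would be interesting to know how many inert places are needed to remove the obstruction at a ramified place of given residue degree.

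\end{document}
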